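\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Almost conformal Galois coverings of punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30F60, Secondary 30C62, 30F35}
\keywords{Ehrenpreis conjecture; Galois covering; Teichm\"uller distance; disk packing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We prove that any two punctured hyperbolic Riemann surfaces of finite type have Galois coverings, finitely ramified over the punctures, which are arbitrarily close in the Teichm\"uller distance. With ramification indices at most $n$ the distance can be made $O(\log\log n/\log n)$, and this order is optimal for almost every pair of surfaces. The coverings we construct are plane domains and have infinite degree.
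\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be hyperbolic Riemann surfaces of finite type, both closed or both punctured. The Ehrenpreis conjecture \cite{Ehr70} asks for finite coverings of $X$ and $Y$ at arbitrarily small Teichm\"uller distance. Kahn and Markovic proved it for closed surfaces \cite{KM15}, and proved a version for the normalized Weil--Petersson distance for punctured surfaces \cite{KM08}. Their coverings are glued from pants or triangles, and need not be Galois. A Galois closure makes one of the two coverings Galois, but in general not both. In this paper we show that, for punctured surfaces, both can be Galois if infinite degree is allowed. We also determine how much ramification is needed.

Let $X$ and $Y$ be punctured. For $n\geq1$, set
\[
d_n(X,Y)=\frac12\log\inf K(f).
\]
The infimum is taken over all Galois coverings $\tilde X\to X$ and $\tilde Y\to Y$ whose ramification indices over the punctures are at most $n$, and over all quasiconformal homeomorphisms $f:\tilde X\to\tilde Y$. Here $K(f)$ is the maximal dilatation. The bound on the indices rules out the universal coverings.

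\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] For any punctured hyperbolic surfaces $X$, $Y$ of finite type, there is a constant $C$ such that, for all large $n$,
\[
d_n(X,Y)\leq C\,\frac{\log\log n}{\log n}.
\]
\item[(ii)] Fix $Y$, and fix a type $(g,p)$ with $p\geq1$ and $3g-3+p>0$. For almost every $X$ in the Teichm\"uller space of this type, and for all large $n$,
\[
d_n(X,Y)\geq\frac1{50}\,\frac{\log\log n}{\log n}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $n(\tau)$ be the least $n$ with $d_n(X,Y)\leq\tau$. Then $\log n(\tau)=O(\tau^{-1}\log\tau^{-1})$ as $\tau\to0$. For almost every $X$ as in {\rm(ii)}, $\log n(\tau)$ is comparable to $\tau^{-1}\log\tau^{-1}$.
\end{cor}

The coverings in (i) are explicit, and the covering of $X$ does not depend on $Y$. It is the disk which uniformizes the orbifold with a cone point of order $n$ at each puncture, minus the preimages of the cone points. Thus we have to map one sparse net of the disk onto another by an almost conformal homeomorphism. By results of Bogopolski \cite{Bog97} and Whyte \cite{Why99}, there is a bi-Lipschitz bijection between the nets, but this does not give small dilatation. We match the nets by a back-and-forth argument, one scale at a time. Each point is paired with a point in almost the same direction, and the difference of their depths is removed gradually. The main estimate shows that these differences do not accumulate.

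\begin{rem}
Part (ii) applies to finite Galois coverings as well. Part (i) does not produce finite coverings, so it does not imply the Ehrenpreis conjecture for punctured surfaces. We do not decide whether finite Galois coverings suffice, and we do not treat closed surfaces.
\end{rem}

\section{Preliminaries}

\subsection{Galois coverings}
Write $X=\mathbb H/\Gamma$. A {\it Galois covering} of $X$ is $\mathbb H/N$ for a normal subgroup $N$ of $\Gamma$. Its {\it ramification index} over a puncture is the order in $\Gamma/N$ of a simple loop about that puncture.

Quasiconformal mappings preserve orientation. We use two standard facts about a $K$-quasiconformal self-mapping of $\mathbb H$. It changes the modulus of $\mathbb H$ with four marked boundary points by a factor at most $K$ \cite{LV73}. If it conjugates one M\"obius transformation to another, then the two have the same type, and their translation lengths differ by a factor at most $K$ (cf. \cite{Wol79}).

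\subsection{Packings of the disk}
Let $\rho$ be the distance of curvature $-1$ on the unit disk $\D$, and let $c\geq1$. We call $\Lambda\subset\D$ an {\it $(r,c)$-packing} if there are radii $r_p\in[r,r+c]$, $p\in\Lambda$, with the following properties.
\begin{itemize}
\item[(P1)] $\rho(p,q)\geq r_p+r_q$ for distinct $p,q\in\Lambda$.
\item[(P2)] Every point of $\D$ is within distance $r+c$ of $\Lambda$.
\item[(P3)] If $p\in\Lambda$ and $\rho(w,p)=r_p$, then there is $q\in\Lambda$ with $\rho(p,q)=r_p+r_q$ and $\rho(w,q)\leq r_q+c$.
\end{itemize}

Let $n\geq4$. Replacing each puncture of $X$ by a cone point of order $n$ gives a compact hyperbolic orbifold $\D/\Delta_n$. Let $\Lambda_n(X)\subset\D$ be the preimage of the cone points. Then $\D-\Lambda_n(X)$ is a Galois covering of $X$, and all its ramification indices are $n$.

\begin{prop}\label{orb}
For every sufficiently large $c_0$, there is $c$ such that $\Lambda_n(X)$ is a $(\log n-c_0,c)$-packing for all large $n$.
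\end{prop}

\begin{proof}
Let $\sigma_n$ be the orbifold metric on $X$, and let $\sigma_\infty$ be the complete hyperbolic metric. The maximum principle and the Schwarz lemma give $\sigma_4\leq\sigma_n\leq\sigma_\infty$. Take disjoint coordinate disks $\{|z|\leq1\}$ about the punctures. For $R\geq1$, the metric
\[
\sigma_{n,R}=\frac{|dz|}{n|z|\sinh\left(\frac1n\log\frac R{|z|}\right)}\leq\frac{|dz|}{|z|\log\frac R{|z|}}
\]
is smooth and has curvature $-1$ in the coordinate $z^{1/n}$. Fix $R$ so large that $\sigma_{n,R}\leq\sigma_4$ on $|z|=1/2$ for all $n$. The maximum principle then gives $\sigma_{n,R}\leq\sigma_n\leq\sigma_{n,1}$ on $|z|\leq1/2$. The radius of this disk for $\sigma_{n,R}$ is
\[
\log\coth\frac{\log 2R}{2n}=\log n+O(1),
\]
and likewise for $\sigma_{n,1}$. The rest of $X$ has bounded $\sigma_\infty$-diameter. Hence, for large $c_0$ and $r=\log n-c_0$, the set $\Lambda_n(X)$ is $2r$-separated and $(r+2c_0)$-dense.

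Start with disks of radius $r$ about its points. For each $\Delta_n$-orbit in turn, enlarge its disks equally until they touch some disk of the family. In the end each disk is tangent to another. Each center has another center within distance $2r+4c_0$, so $r_p\leq r+4c_0$. The rotation by $2\pi/n$ about $p$ preserves the family. Therefore the points of tangency divide the circle about $p$ into arcs of length at most $2\pi n^{-1}\sinh r_p\leq\pi e^{3c_0}$. This gives (P3).
\end{proof}

\subsection{Coordinates on the disk}
We denote the point $e^{i(x+iy)}\in\D$ by $(x,y)$, where $x\in\T=\mathbb R/2\pi\mathbb Z$ and $y>0$. The distance in $\T$ is written $|x-x'|$. The hyperbolic distance $\rho$ between $(x,y)$ and $(x',y')$ satisfies
\[
\sinh^2\frac\rho2=\frac{\sin^2\frac{x-x'}2+\sinh^2\frac{y-y'}2}{\sinh y\,\sinh y'}.
\]
Consequently, for $y,y'\leq1$,
\begin{equation}\label{rough}
\rho=\log\frac{\max\{|x-x'|,y,y'\}^2}{yy'}+O(1).
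\end{equation}
If $|x-x'|\leq\theta\leq1/2$ and $y,y'\leq\theta|x-x'|$, then
\begin{equation}\label{fine}
\rho=\log\frac{|x-x'|^2}{yy'}+O(\theta).
\end{equation}

\subsection{Deformations of the circle}
Let $\eps>0$ be small, and put $s_k=e^{-k}$. A sequence of smooth functions $u_k:\T\to\mathbb R$, $k\geq0$, is {\it admissible} if
\[
u_k=O(\eps s_k),\qquad u_k'=O(\eps),\qquad u_k''=O(\eps/s_k),
\]
with absolute constants. Define diffeomorphisms of $\T$ by $\phi_0=\mathrm{id}$ and
\[
\phi_t=(\mathrm{id}+(t-k)u_k)\circ\phi_k\quad(k\leq t\leq k+1),\qquad g_t=\phi_t^{-1}.
\]
We use the familiar first order extension of a circle diffeomorphism.

\begin{prop}\label{ext}
We have $g_t''/g_t'=O(\eps e^t)$. The mapping
\[
G(x,e^{-t})=(g_t(x),\,e^{-t}g_t'(x))\qquad(t\geq0),
\]
extended by the identity to the rest of $\D$, is a $(1+O(\eps))$-quasiconformal homeomorphism of $\D$.
\end{prop}

\begin{proof}
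Put $N_t=\sup|g_t''/g_t'|$. The chain rule gives $N_t\leq(1+O(\eps))N_k+O(\eps e^k)$ for $k\leq t\leq k+1$. Since $1+O(\eps)\leq2<e$, the first assertion follows.

Let $y=e^{-t}$. For nonintegral $t$ we have $\partial_tg_t=-g_t'V_t$, where $V_t=u_k\circ(\mathrm{id}+(t-k)u_k)^{-1}$. Here $V_t=O(\eps y)$ and $V_t'=O(\eps)$. In the coordinate $x+iy$,
\begin{align*}
\partial_xG&=g_t'+iyg_t''=g_t'(1+O(\eps)),\\
\partial_yG&=y^{-1}g_t'V_t+ig_t'+i(g_t'V_t)'=ig_t'(1+O(\eps)).
\end{align*}
Thus $G$ is locally Lipschitz and $(1+O(\eps))$-quasiregular. Since $e^{-t}g_t'\leq e^{-t/2}$, it is proper, and points with $y>1$ have exactly one preimage, near which $G$ is the identity. So $G$ has degree one and is a homeomorphism.
\end{proof}

\subsection{Positions and heights}
Let $\Lambda^1,\Lambda^2$ be $(r,c)$-packings contained in $\{y\leq1\}$. We regard them as disjoint sets, and call the index $\nu\in\{1,2\}$ a {\it side}. The other side is denoted by $\bar\nu$. Only the first side will move: set $\phi^1_k=\phi_k$, $\phi^2_k=\mathrm{id}$ and $g^\nu_k=(\phi_k^\nu)^{-1}$.

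For $p=(x(p),y(p))\in\Lambda^\nu$, define its {\it position}, {\it height} and {\it excess} at stage $k$ by
\[
x_k(p)=\phi^\nu_k(x(p)),\qquad
h_k(p)=\log\frac{s_k}{y(p)\,(\phi_k^\nu)'(x(p))},\qquad
e_k(p)=h_k(p)-r_p.
\]
By admissibility, for $j\leq k$,
\begin{equation}\label{move}
|x_k(p)-x_j(p)|=O(\eps s_j),\qquad h_{k+1}(p)=h_k(p)-1+O(\eps).
\end{equation}
The last error term vanishes if $u_k=0$ near $x_k(p)$.

Suppose that $p,q$ are on the same side and $|x_k(p)-x_k(q)|\leq10s_k$. Then, for $j\leq k$,
\begin{equation}\label{back}
\begin{split}
|x_j(p)-x_j(q)|&\leq10\cdot2^{j-k}s_j,\\
h_k(p)-h_k(q)&=h_j(p)-h_j(q)+O(\eps).
\end{split}
\end{equation}
The first line holds because each stage changes distances by a factor $1+O(\eps)$. For the second, note that stage $m$ contributes $O(\eps|x_m(p)-x_m(q)|/s_m)$.

For $x\in\T$, set
\[
\pi_k^\nu(x)=(\xi,\eta)=(g_k^\nu(x),\,s_k(g_k^\nu)'(x)).
\]
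We have $\eta\leq e^{-k/2}$. By Proposition \ref{ext}, $\log(g^\nu_k)'$ varies by $O(\eps)$ on arcs of length $O(s_k)$. Hence, if $p\in\Lambda^\nu$ satisfies $|x_k(p)-x|\leq10s_k$ or $|x(p)-\xi|\leq10\eta$, then
\begin{equation}\label{chart}
\frac{|x(p)-\xi|}\eta=(1+O(\eps))\frac{|x_k(p)-x|}{s_k},\qquad
h_k(p)=\log\frac\eta{y(p)}+O(\eps).
\end{equation}
If also $h_k(p)\geq0$, then (\ref{rough}) gives
\begin{equation}\label{height}
\rho(\pi^\nu_k(x),p)=h_k(p)+O(1).
\end{equation}
By (\ref{height}) and (P1), there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{sep}
h_k(p)+h_k(q)\geq2r-C_1
\end{equation}
whenever $p\neq q$ are on the same side, have nonnegative heights, and satisfy $|x_k(p)-x_k(q)|\leq10s_k$.

\section{Proof of Theorem}

The upper estimate in Theorem \ref{main} rests on the following lemma.

\begin{lemma}\label{pack}
For each $c$ there is $C$ such that the following holds for all large $r$. For any two $(r,c)$-packings $\Lambda^1,\Lambda^2$, there is a quasiconformal homeomorphism $G$ of $\D$ with
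\[
G(\Lambda^2)=\Lambda^1,\qquad K(G)\leq1+C\,\frac{\log r}r.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{pack}]
Put
\[
T=\lceil10\log r\rceil,\qquad L=BT,\qquad\eps=10L/r.
\]
The constant $B\geq40$ depends only on $c$ and is chosen below. We take $r$ large in terms of $B$ and $c$; in particular $\eps T\leq1$. Implicit constants depend only on $c$, and not on $B$.

Move each packing by an isometry so that $0$ lies on one of its circles. Then $\rho(0,p)\geq r$, and so $h_0(p)\geq r-1$, for all points $p$ of both packings.

We construct a matching between $\Lambda^1$ and $\Lambda^2$, together with an admissible sequence, in stages $k=0,1,2,\dots$. A point is {\it free} at stage $k$ if it was not matched at an earlier stage. A free point is {\it ripe} if
\[
h_k(q)\leq r-C_1-c-2.
\]
A pair $(p^1,p^2)\in\Lambda^1\times\Lambda^2$ formed at or before stage $k$ is {\it active} if $h_k(p^2)>0$. Its {\it site} is $x(p^2)$. Stage $k$ consists of two operations.

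\smallskip
{\it New pairs.} These are formed only when $k$ is a positive multiple of $T$. Let $\nu=1$ if $k/T$ is odd, and $\nu=2$ otherwise. Each ripe point $q\in\Lambda^\nu$ is matched with a point $q'$ which minimizes
\begin{equation}\label{cost}
E(p)=e_k(p)+r^2\,\frac{|x_k(p)-x_k(q)|}{s_k}
\end{equation}
among all $p\in\Lambda^{\bar\nu}$ with $h_k(p)>0$. The minimum exists, since only finitely many points have height below a given bound. We call $q$ the {\it leader} and $q'$ the {\it follower}.

\smallskip
{\it The function $u_k$.} Fix a smooth function $\chi$, supported in $[-1/2,1/2]$ and equal to $1$ near $0$. For each active pair, put
\[
a=x_k(p^1),\qquad\mu=h_k(p^1)-h_k(p^2),\qquad\theta=\operatorname{sgn}(\mu)\min\{\eps,|\mu|\}.
\]
Let $u_k$ be the sum, over the active pairs, of the functions
\[
\left(x(p^2)-a+(e^\theta-1)(x-a)\right)\chi\left(\frac{x-a}{s_k}\right),
\]
written in a local coordinate near $a$.

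\begin{lemma}\label{ind}
The following hold at every stage $k$.
\begin{enumerate}
\item[(A)] The new followers are free and distinct. Each new pair satisfies $|x_k(q')-x_k(q)|\leq\eps s_k$. The sites of active pairs are at least $5s_k$ apart.
\item[(B)] Each new pair satisfies $e_k(q')-e_k(q)\leq L$.
\end{enumerate}
\end{lemma}

Before proving this, we record what the construction gives as long as (A) and (B) hold. By (A), the sequence is admissible, and $u_k$ is supported within distance $s_k$ of the active sites. Each side has its ripe points matched once in every $2T$ stages. So (\ref{move}) gives
\begin{equation}\label{free}
h_k(p)\geq r-3T\quad\text{if $p$ is free at stage $k$.}
\end{equation}
Hence, when a pair is formed, both heights lie in $[r-3T,r+L+c]$, and
\begin{equation}\label{lag}
-3T\leq h_k(q')-h_k(q)\leq L+c.
\end{equation}
From the next stage on, both positions equal the site while the pair is active. The difference of the two heights keeps its sign, and its absolute value decreases by $\eps$ at each stage until it vanishes. Since $(L+c)/\eps\leq r/5$,
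\begin{equation}\label{high}
\text{while the pair is active, its heights are equal or both at least $r/2$.}
\end{equation}
In particular, a matched point belongs to an active pair if and only if its height is positive.

\begin{proof}[Proof of Lemma \ref{ind}]
We use induction on $k$. There is nothing to prove unless new pairs are formed. Let $q\in\Lambda^\nu$ be a leader at stage $k$, and let $q'$ be its follower.

\smallskip
{\it Step 1. The position $x_k(q)$ is more than $10s_k$ away from the positions of the other new leaders, and from the sites of the older active pairs.}

For the other leaders this follows from (\ref{sep}). Suppose that an active pair formed at stage $j\leq k-T$ has its site within $10s_k$ of $x_k(q)$. Let $p$ be its member in $\Lambda^\nu$. If $p$ is the leader, then $h_k(p)\leq r-C_1$. If $p$ is the follower, then $q$ competed with it in the minimization at stage $j$. By (\ref{cost}) and (\ref{back}),
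\[
e_j(p)\leq e_j(q)+10r^22^{-T}\leq e_j(q)+1.
\]
By (\ref{back}) again, $h_k(p)\leq h_k(q)+c+2\leq r-C_1$. In both cases (\ref{sep}) fails, which is a contradiction.

\smallskip
{\it Step 2. Proof of {\rm(A)}.}

For $0\leq m\leq k$, put
\[
v_m=(\xi_m,\eta_m)=\pi_m^{\bar\nu}(x_m(q)),\qquad
b=\max\{0,\ r-\rho(v_k,\Lambda^{\bar\nu})\}.
\]
Let $v=(\xi_k,\eta_ke^{-T})$ and $w=(\xi_k,\eta_ke^{-3T-b})$. By (P2), there is $p\in\Lambda^{\bar\nu}$ with $\rho(w,p)\leq r+c$. If $\max\{|x(p)-\xi_k|,y(p)\}\geq\eta_ke^{-T}$, then (\ref{rough}) gives
\[
\rho(w,p)=\rho(v,p)+b+2T+O(1)\geq r+T-O(1),
\]
which is impossible. So (\ref{chart}) and (\ref{height}) apply, and give
\[
|x_k(p)-x_k(q)|\leq2e^{-T}s_k,\qquad0<h_k(p)\leq r+b+3T+O(1).
\]
Therefore
\begin{equation}\label{supply}
E(q')\leq E(p)\leq b+4T.
\end{equation}
Since $b\leq r$ and $e_k(q')>-r-c$, it follows that $|x_k(q')-x_k(q)|\leq3s_k/r\leq\eps s_k$. If $q'$ had been matched earlier, it would belong to an active pair, contrary to Step 1. The remaining assertions of (A) also follow from Step 1.

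By (\ref{free}) and (\ref{supply}), we have $e_k(q')-e_k(q)\leq b+8T$. This proves (B) when $b\leq L-8T$. From now on we assume
\begin{equation}\label{deep}
b>L-8T\geq32T.
\end{equation}

\smallskip
{\it Step 3. An older pair near $q$.}

Let $p'\in\Lambda^{\bar\nu}$ satisfy $\rho(v_k,p')=r-b$, and put $\delta=\max\{|x(p')-\xi_k|,y(p')\}$. Admissibility and Proposition \ref{ext} give
\[
\eta_{m+1}=\eta_me^{-1+O(\eps)},\qquad|\xi_m-\xi_k|=O(\eps\eta_m).
\]
So (\ref{rough}) yields
\begin{equation}\label{V}
\rho(v_m,p')=\log\frac{\max\{\delta,\eta_m\}^2}{\eta_m\,y(p')}+O(1).
\end{equation}

We have $\eta_k<2\delta$. Otherwise (\ref{chart}) and (\ref{height}) would give $|x_k(p')-x_k(q)|\leq s_k$ and $0<h_k(p')\leq r-b+O(1)$. By (\ref{free}), $p'$ would belong to an older active pair, contrary to Step 1. We also have $\eta_0\geq2\delta$. Otherwise (\ref{V}) would give $r-b\geq\rho(v_0,p')-O(1)\geq r-O(1)$.

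Let $j<k$ be the last index with $\eta_j\geq2\delta$. Then $\eta_j$ is comparable to $\delta$, and
\[
|x_j(p')-x_j(q)|\leq s_j,\qquad h_j(p')>0.
\]
By (\ref{V}),
\begin{equation}\label{exit}
r-b=h_j(p')+\log(\eta_j/\eta_k)+O(1).
\end{equation}
By (\ref{free}) and (\ref{deep}), $p'$ belongs to a pair which is active at stage $j$ and was formed at some stage $j_0<j$. Let $p\in\Lambda^\nu$ be the other member. Note that $p\neq q$, because $q$ is free. Heights decrease by at most $2$ at each stage, so
\begin{equation}\label{age}
j-j_0\geq\tfrac12(b-3T-O(1))\geq L/3.
\end{equation}

\smallskip
{\it Step 4. Few stages between $j$ and $k$ affect $q$.}

Call $m\in\{j,\dots,k-1\}$ {\it busy} if some pair active at stage $m$ has its site within $2s_m$ of $x_m(q)$. Let $z\in\Lambda^{\bar\nu}$ be a member of such a pair. Then $|x_m(z)-x_m(q)|\leq3s_m$ and $0<h_m(z)\leq r+L+c$.

If $z=p'$, then $\delta=O(\eta_m)$ by (\ref{chart}), so $m\leq j+O(1)$. If $z\neq p'$, then (P1) and (\ref{height}) give $\rho(v_m,p')\geq r-L-O(1)$. In this case (\ref{V}) gives
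\[
r-b\geq r-L+\tfrac12(k-m)-O(1),
\]
so $k-m\leq16T+O(1)$ by (\ref{deep}). Thus there are at most $17T$ busy stages.

At the other stages $u_m$ vanishes within distance $s_m$ of $x_m(q)$. Since $\eps T\leq1$, we obtain
\[
\log(\eta_j/\eta_k)=k-j+O(1),\qquad h_j(q)\leq r+k-j+O(1).
\]
Now (\ref{sep}) for $p,q$ at stage $j$, together with (\ref{exit}), gives
\begin{equation}\label{diff}
h_j(p)-h_j(p')\geq b-O(1)>3T.
\end{equation}
By (\ref{lag}), $p'$ is the leader and $p$ is the follower. By (\ref{high}), both have height at least $r/2$ at stage $j$. Their difference of heights has decreased by exactly $\eps$ at each stage since $j_0$. Hence (B) at stage $j_0$ and (\ref{age}) imply
\begin{equation}\label{gain}
e_j(p)-e_j(p')\leq L-\eps L/3.
\end{equation}

\smallskip
{\it Step 5. Proof of {\rm(B)}.}

We compare $q'$ with the center of a disk tangent to the disk about $p'$. Since $\eta_k<2\delta$, (\ref{rough}) gives
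\[
\rho((\xi_k,\eta_ke^{-t}),p')=r-b+t+O(1)\qquad(t\geq0).
\]
So there is a point $w=(\xi_k,\eta_ke^{-b+O(1)})$ with $\rho(w,p')=r_{p'}$. By (P3), there is $q^*\in\Lambda^{\bar\nu}$ with
\[
\rho(p',q^*)=r_{p'}+r_{q^*},\qquad\rho(w,q^*)\leq r+2c.
\]
We have $\max\{|x(q^*)-\xi_k|,y(q^*)\}<\eta_ke^{-b/2}$. Otherwise, by (\ref{rough}), both $p'$ and $q^*$ would be within $r-b/2+O(1)$ of $(\xi_k,\eta_ke^{-b/2})$, contrary to (P1). Hence
\[
|x_k(q^*)-x_k(q)|\leq2e^{-b/2}s_k\leq2r^{-10}s_k,
\]
and $h_k(q^*)=\rho(v_k,q^*)+O(1)\geq r+b-O(1)$. The minimality of $q'$ now gives
\begin{equation}\label{compete}
e_k(q')\leq e_k(q^*)+\eps.
\end{equation}
By (\ref{move}), $|x_m(q^*)-x_m(q)|=O(\eps s_m)$ for $m\leq k$. So the difference of the heights of $q^*$ and $q$ changes, between $j$ and $k$, only at busy stages. Thus
\begin{equation}\label{drift}
e_k(q^*)-e_k(q)=e_j(q^*)-e_j(q)+O(\eps T).
\end{equation}

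At stage $j$, the four points $p,p',q,q^*$ have heights at least $r/2$. In particular $y(p')$ is much smaller than $\eta_j$, so $\delta=|x(p')-\xi_k|$. By (\ref{chart}), the number $D=|x_j(p')-x_j(q)|/s_j$ lies between a positive absolute constant and $1$. We have $x_j(p)=x_j(p')$ and $|x_j(q^*)-x_j(q)|=O(\eps s_j)$. Moreover $j\geq T$ by (\ref{age}), so $e^{-j/2}\leq r^{-5}$. We may therefore use (\ref{chart}), centered at $x_j(p)$, and (\ref{fine}) with $\theta=\eps$, on both sides. They give
\begin{align*}
\rho(p,q)&=2\log D+h_j(p)+h_j(q)+O(\eps),\\
\rho(p',q^*)&=2\log D+h_j(p')+h_j(q^*)+O(\eps).
\end{align*}
The first distance is at least $r_p+r_q$, and the second equals $r_{p'}+r_{q^*}$. Subtracting, we get
\[
e_j(q^*)-e_j(q)\leq e_j(p)-e_j(p')+O(\eps).
\]
Together with (\ref{gain}), (\ref{compete}) and (\ref{drift}), this yields
\[
e_k(q')-e_k(q)\leq L-\eps BT/3+O(\eps T).
\]
The implicit constant does not depend on $B$. For sufficiently large $B$ the right side is at most $L$, which proves (B).
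\end{proof}

We return to Lemma \ref{pack}. The height of every point tends to $-\infty$. By (\ref{free}) every point is eventually matched, so by (A) the matching is a bijection. Let $G$ be the mapping of Proposition \ref{ext}. Then $K(G)=1+O(\eps)=1+O(B\log r/r)$.

Let $(p^1,p^2)$ be a pair. Write $y(p^2)=e^{-t}$ with $k<t\leq k+1$. At stage $k$ the pair is active and $h_k(p^2)\leq1$. So its two positions agree, and by (\ref{high}) its two heights agree. Hence $u_k$ and $u_k'$ vanish at the site, and
\[
\phi_t(x(p^1))=x(p^2),\qquad\phi_t'(x(p^1))\,y(p^1)=y(p^2).
\]
This says that $G(p^2)=p^1$.
\end{proof}

\begin{rem}
Condition (P3) was used only in Step 5. Without it, take $L=2\sqrt{rT}$, so that $\eps L/3=40T/3$. Then (\ref{diff}) and (\ref{gain}) already contradict (\ref{deep}). Thus any two sets which are $2r$-separated and $(r+c)$-dense in $\D$ are related by a $(1+O(\sqrt{\log r/r}))$-quasiconformal homeomorphism of $\D$.
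\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (i). By Proposition \ref{orb}, there are $c_0$ and $c$ such that $\Lambda_n(X)$ and $\Lambda_n(Y)$ are both $(\log n-c_0,c)$-packings for all large $n$. Lemma \ref{pack} gives a quasiconformal homeomorphism between the Galois coverings $\D-\Lambda_n(X)$ and $\D-\Lambda_n(Y)$ with dilatation $1+O(\log\log n/\log n)$.

We turn to (ii). Write $X=\mathbb H/\Gamma$ and $Y=\mathbb H/\Gamma'$. For a parabolic fixed point $a$ of either group, let $P_a$ be the generator of its stabilizer which is conjugate to $z+1$ in $\mathrm{PSL}_2(\mathbb R)$. Take at $a$ the horoball whose boundary has length $1$ modulo $P_a$. For each group, these horoballs have disjoint interiors. Let $\log\lambda(a,b)\geq0$ be the distance between the horoballs at distinct points $a$ and $b$.

After conjugation we have $a=\infty$, $b=0$, $P_a(z)=z+1$ and $P_b(z)=z/(1-\lambda z)$, where $\lambda=\lambda(a,b)$. Normalize the cross ratio by $[\infty,0,1,-1/\lambda]=\lambda$. Then
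\begin{equation}\label{cross}
[a,b,P_a(b),P_b(a)]=\lambda(a,b).
\end{equation}
For $m,m'\geq1$, the trace of $P_a^mP_b^{-m'}$ is $2+mm'\lambda$. So its translation length $\ell$ satisfies
\begin{equation}\label{length}
mm'\lambda\leq e^{\ell/2}\leq3mm'\lambda.
\end{equation}

We first describe the set of full measure. For $H\geq1$, let $Z_H$ be the set of cross ratios of those quadruples of parabolic points of $\Gamma'$ whose six values of $\lambda$ are at most $H$. We claim that $\#Z_H=O(H^4)$. Modulo $\Gamma'$ there are finitely many choices for the first point $a$, and we normalize $P_a$ to be $z+1$. For two other points $b,b'$ of the quadruple,
\[
\lambda(b,b')=|b-b'|^2\lambda(a,b)\lambda(a,b').
\]
Hence the possible points are $H^{-1}$-separated, and $|b-b'|\leq H^{1/2}$ within a quadruple. There are $O(H)$ choices for the second point modulo $P_a$, and $O(H^{3/2})$ choices for each of the last two. This proves the claim. By the Borel--Cantelli lemma along $H=2^m$, almost every real $z$ has a constant $c(z)>0$ with
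\begin{equation}\label{dio}
\operatorname{dist}(z,Z_H)\geq c(z)H^{-5}\qquad(H\geq1).
\end{equation}

Since $3g-3+p>0$, there is a simple closed geodesic $\gamma$ on $X$. For each puncture, choose two parabolic points $a,b$ over it which are separated by a lift of $\gamma$. The function $\lambda(a,b)=|\operatorname{tr}P_aP_b^{-1}|-2$ is real analytic on the Teichm\"uller space. By the collar lemma it tends to infinity when $\gamma$ is pinched, so it is not constant. Therefore its preimage of a null set is null. Thus, for almost every $X$, these finitely many numbers $\lambda(a,b)$ all satisfy (\ref{dio}). Fix such an $X$. Constants below depend only on $X$ and $Y$.

Let $f:\tilde X\to\tilde Y$ be a $K$-quasiconformal homeomorphism between Galois coverings with indices at most $n$. We may assume $K\leq2$. A lift of $f$ induces a bijection $a\mapsto a'$ between the parabolic points of $\Gamma$ and those of $\Gamma'$. It conjugates $P_a^{n_a}$ to $P_{a'}^{n_{a'}}$, where $n_a$ and $n_{a'}$ are the ramification indices. By (\ref{length}),
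\begin{equation}\label{wol}
n_{a'}n_{b'}\lambda(a',b')\leq\left(3n_an_b\lambda(a,b)\right)^K,
\end{equation}
and the same holds with $X$ and $Y$ exchanged.

Let $n_X$ and $n_Y$ be the least indices of the two coverings. Since the coverings are Galois, all parabolic points over a given puncture have the same index. Fix in advance a pair of parabolic points over each puncture of $Y$. The exchanged form of (\ref{wol}), for the pair over a puncture of index $n_Y$, gives $n_X^2\leq Cn_Y^{2K}$.

Now take the chosen pair $a,b$ over a puncture of $X$ of index $n_X$. The four points in (\ref{cross}) lie over this puncture. By (\ref{wol}), the six values of $\lambda$ for their images are at most
\[
Cn_X^{2K}n_Y^{-2}\leq C'n_X^{2K-2/K}\leq C'n^{4(K-1)}=:H.
\]
So the cross ratio of the images belongs to $Z_H$. By the quasi-invariance of moduli of quadrilaterals, it differs from $\lambda(a,b)$ by $O(K-1)$. Hence (\ref{dio}) gives a constant $c'>0$ with
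\[
(K-1)\,n^{20(K-1)}\geq c'.
\]
If $K-1\leq\log\log n/(21\log n)$, then the left side is at most $(\log n)^{-1/21}\log\log n$. This is less than $c'$ for large $n$. Therefore, for large $n$,
\[
d_n(X,Y)\geq\frac12\log\left(1+\frac{\log\log n}{21\log n}\right)\geq\frac1{50}\,\frac{\log\log n}{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $A>0$ and let $n=\lceil\exp(A\tau^{-1}\log\tau^{-1})\rceil$. Then
\[
\frac{\log\log n}{\log n}=(1+o(1))\,\frac\tau A\qquad(\tau\to0).
\]
For large $A$, part (i) gives $d_n(X,Y)\leq\tau$, so $n(\tau)\leq n$. For $A<1/50$ and $X$ as in (ii), we get $d_n(X,Y)>\tau$ for small $\tau$. Since $d_n(X,Y)$ is nonincreasing in $n$, this gives $n(\tau)>n$.
\end{proof}

\end{document}
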